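\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Restricted Carleson Along the Primes]{A Short Proof of the Restricted Carleson Theorem Along the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\Lambda \subset [0,1]$, let
\[ \Ca_\Lambda f(n) := \sup_{\lambda \in \Lambda} \Big| \sum_{k \in \pm \PP} f(n-k) \log|k| \frac{e^{2\pi i \lambda k}}{k} \Big|, \]
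where $\pm\PP$ consists of the primes and their negatives. Cladek, Henriot, Krause, {\L}aba, and Pramanik proved that $\Ca_\Lambda$ is bounded on $\ell^p(\Z)$, $\frac32<p<4$, when $\Lambda$ is pseudo-lacunary. We give a short proof, valid for all $1<p<\infty$.

The proof rests on the classical Carleson--Hunt theorem and on Davenport's bound for exponential sums with the M\"obius function. M\"obius inversion writes the multiplier as a sum of sawtooth functions, and an exact formula for the translate of a sawtooth takes the place of the approximation, entropy, and variational arguments used previously.
\end{abstract}

\maketitle

\section{Introduction}

The study of discrete operators along the primes goes back to the maximal theorem of Bourgain \cite{B} and Wierdl \cite{W}. Mirek and Trojan \cite{MT} later bounded the corresponding maximally truncated singular integrals. Prompted by the work of Krause and Lacey \cite{KL} on quadratic phases, Cladek, Henriot, Krause, {\L}aba, and Pramanik \cite{CHKLP} then considered the maximally modulated operator
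\[ \Ca_\Lambda f(n) := \sup_{\lambda \in \Lambda} \Big| \sum_{k \in \pm \PP} f(n-k) \log|k| \frac{e(\lambda k)}{k} \Big|, \qquad e(t) := e^{2\pi i t}. \]
Their hypothesis on $\Lambda$ concerns the least number $\Nc(\delta)$ of intervals of length $\delta$ whose union contains $\Lambda$.

\begin{definition}
A set $\Lambda \subset [0,1]$ is \emph{pseudo-lacunary} if there are $A,M>0$ such that
\begin{equation}\label{pl}
\delta^{1/j} \Nc(\delta) \leq A j^M \qquad \text{for all } j \geq 1 \text{ and } 0<\delta<1.
\end{equation}
\end{definition}

They proved the following theorem in the range $\frac32<p<4$. Our purpose is to give a short proof of it for all $p$.

\begin{theorem}\label{Main}
Let $\Lambda \subset [0,1]$ be pseudo-lacunary, and let $1<p<\infty$. Then for every finitely supported $f : \Z \to \C$,
\[ \| \Ca_\Lambda f \|_{\ell^p(\Z)} \leq C_{p,A,M} \|f\|_{\ell^p(\Z)}. \]
\end{theorem}

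We know of two earlier proofs. That of \cite{CHKLP} starts from the circle method approximation of \cite{MT}, and adapts Bourgain's multi-frequency entropy argument to the main term. It uses the variational Carleson theorem \cite{OSTTW}, a vector-valued Carleson theorem \cite{HL}, Rubio de Francia's inequality, and a multi-frequency multiplier theorem. Recently, Fragkos, Krause, Miheisi, and Sun \cite{FKMS} proved the stronger result that $\Ca_{[0,1]}$ is bounded for all $1<p<\infty$, by combining $U^3$ estimates for the primes, a variable-coefficient multi-frequency inequality, an inverse theorem, and an energy decrement argument. Thus the range of $p$ in Theorem \ref{Main} is already known, and our contribution is the proof. We do not recover the unrestricted result of \cite{FKMS}.

Besides Plancherel's theorem and Riesz--Thorin interpolation, we quote only two classical results.

\begin{theorem}[Carleson \cite{C}, Hunt \cite{H}]\label{CH}
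For $1<p<\infty$, the operator
\[ \Ca_{\RR} F(x) := \sup_{\lambda \in \RR} \Big| \operatorname{p.v.} \int_{\RR} F(x-t) \frac{e(\lambda t)}{t} \, dt \Big| \]
is bounded on $L^p(\RR)$.
\end{theorem}

\begin{theorem}[Davenport \cite{D2}; see also {\cite[Theorem 13.10]{IK}}]\label{Dav}
Let $\mu$ be the M\"obius function. For every $L>0$ and all $x \geq 2$,
\[ \sup_{\theta \in \RR} \Big| \sum_{d \leq x} \mu(d) e(d\theta) \Big| \leq C_L \frac{x}{(\log x)^L}. \]
\end{theorem}

The first cannot be avoided, since Theorem \ref{Main} implies it (Remark \ref{nec}). The second comes from the Siegel--Walfisz theorem and Vinogradov's method, as does the approximation which \cite{CHKLP} imports from \cite{MT}.

The argument runs as follows. We expand the von Mangoldt function as a sum over divisors $d$. This writes our operator as a combination of modulated Hilbert transforms along the progressions $d\Z$, and the only decomposition we make is into dyadic blocks $D/2<d\leq D$. By Theorem \ref{CH}, each block has norm $O(\log D)$ on every $\ell^p$, so it is enough to save a large power of $\log D$ on $\ell^2$. By pseudo-lacunarity, we can afford to confine $\lambda$ to an interval of length $D^{-2}$. The multiplier of a block is piecewise linear, with jumps at the fractions of denominator at most $D$. As $\lambda$ varies, these jumps sweep out \emph{disjoint} arcs, so different denominators act on orthogonal pieces of $f$. Theorem \ref{Dav} shows that the jumps are small, and the Cauchy--Schwarz inequality finishes the proof.

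Several of these ideas are borrowed. Deducing estimates for the primes from Theorem \ref{Dav} through a divisor sum is standard; see \cite[Chapter 19]{IK}. The expansion of arithmetic Fourier series in sawtooth functions is due to Davenport \cite{D1,D2}, and Lemma \ref{sup} below is an estimate of the kind he considered; see \cite{BT,J} for more on these series and their jumps. Treating one denominator at a time, and then summing by orthogonality and Cauchy--Schwarz, is a device from \cite[\S 3.2]{MT}, which builds on \cite{B,W}. Major arc weights are expanded into operators along progressions in \cite{MT} and \cite[\S 3]{FKLMS}. Finally, $\Lambda$ is localized to short intervals as in \cite[\S 5]{CHKLP}.

The paper is organized as follows:

In \S 2 we fix notation and transfer Theorem \ref{CH} to arithmetic progressions;

In \S 3 we prove the $\ell^2$ inequality on which the argument turns;

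In \S 4 we split $\Ca_\Lambda$ into blocks of divisors; and

In \S 5 we estimate the blocks and sum.

\section{Preliminaries}

\subsection{Notation}
We identify $\TT = \RR/\Z$ with $[0,1)$, and write $\hat f(\beta) := \sum_n f(n) e(-\beta n)$ and $\|f\|_p := \|f\|_{\ell^p(\Z)}$. The \emph{projection} of $f \in \ell^2(\Z)$ onto a set $E \subset \TT$ is the function with Fourier transform $1_E \hat f$. By $X \lesssim Y$ we mean $X \leq CY$, where $C$ may depend on the constants $A,M$ in \eqref{pl} and on any parameters shown as subscripts.

With $\{t\}$ the fractional part of $t$, the sawtooth function is
\begin{equation}\label{saw}
\sigma(t) := \{t\} - \frac12 = \frac{1}{2\pi i} \sum_{k \neq 0} \frac{e(-kt)}{k},
\end{equation}
where the series converges in $L^2(\TT)$. For an integer $d \geq 1$ and $\lambda \in \RR$, set
\[ H_{d,\lambda} f(n) := \frac{1}{2\pi i} \sum_{k \neq 0} f(n-dk) \frac{e(\lambda dk)}{k}. \]
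This sum converges absolutely for $f \in \ell^p(\Z)$, $1<p<\infty$, by H\"older's inequality. By \eqref{saw}, $H_{d,\lambda}$ acts on $\ell^2(\Z)$ with Fourier multiplier $\sigma(d(\beta - \lambda))$.

\subsection{Transference}
The discrete form of Theorem \ref{CH} is well known; it is credited to Stein in \cite{CHKLP}. We include the routine deduction.

\begin{lemma}\label{disc}
For $1<p<\infty$ and $f \in \ell^p(\Z)$, uniformly in $d \geq 1$,
\[ \Big\| \sup_{\lambda \in \RR} |H_{d,\lambda} f| \Big\|_p \lesssim_p \|f\|_p. \]
\end{lemma}

\begin{proof}
Since $H_{d,\lambda} f(r+dn) = H_{1,d\lambda}[f(r+d\,\cdot)](n)$, splitting into residue classes $r$ modulo $d$ reduces us to $d=1$. We may take $|\lambda| \leq \frac12$ by periodicity, and $f$ finitely supported by Fatou's lemma. Let $F := \sum_k f(k) 1_{[k-1/8,\,k+1/8]}$. For $n \in \Z$ and $\frac14 \leq v \leq \frac12$,
\[ \int_{\RR} F(n+v-t) \frac{e(\lambda t)}{t} \, dt = e(\lambda v) \sum_{k \in \Z} f(n-k) e(\lambda k) \int_{-1/8}^{1/8} \frac{e(-\lambda u)}{k+v-u} \, du. \]
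Here $(k+v-u)^{-1}$ is $k^{-1} + O(k^{-2})$ for $k \neq 0$, and $O(1)$ for $k=0$. As $\int_{-1/8}^{1/8} e(-\lambda u) \, du \geq \frac18$, it follows that
\[ \sup_\lambda |H_{1,\lambda} f(n)| \lesssim \Ca_{\RR} F(n+v) + \sum_{k \in \Z} \frac{|f(n-k)|}{1+k^2}. \]
Take $p$th powers, integrate in $v$, sum in $n$, and apply Theorem \ref{CH}.
\end{proof}

\section{A Local Maximal Inequality}

Throughout this section, $D \geq 2$ is an integer, $\delta := D^{-2}$, and $D^{-1} \leq \epsilon \leq 1$. We are given $b_1,\dots,b_D \in \C$ such that
\begin{equation}\label{hyp}
|b_d| \leq \frac1d \quad \text{and} \quad \sup_{\theta \in \RR} |P(\theta)| \leq \epsilon, \qquad \text{where } P(\theta) := \sum_{d \leq D} b_d e(d\theta).
\end{equation}

\begin{proposition}\label{key}
Let $T_\lambda := \sum_{d \leq D} b_d H_{d,\lambda}$. For every interval $I$ of length $\delta$ and every $f \in \ell^2(\Z)$,
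\[ \Big\| \sup_{\lambda \in I} |T_\lambda f| \Big\|_2 \lesssim \epsilon^{1/2} \log D \cdot \|f\|_2. \]
\end{proposition}

The length $\delta$ is chosen because distinct fractions with denominators at most $D$ are at least $\delta$ apart. We call these the \emph{Farey fractions}.

\subsection{A Single Modulation}
We first bound $T_0$.

\begin{lemma}\label{sup}
We have $\|T_0 f\|_2 \lesssim \epsilon \log D \cdot \|f\|_2$.
\end{lemma}

\begin{proof}
The multiplier of $T_0$ is $m(\beta) := \sum_{d \leq D} b_d \sigma(d\beta)$. Between consecutive Farey fractions it is affine, and its slope $\sum_d d b_d$ has modulus at most $D$. So, unless $\beta$ is a Farey fraction, $m(\beta)$ is within $D\delta \leq \epsilon$ of the mean of $m$ over some interval $J$ of length $\delta$. By \eqref{saw}, that mean is
\[ \frac{1}{2\pi i} \sum_{k \neq 0} \frac1k \cdot \frac1\delta \int_J P(-kt) \, dt. \]
The mean of $P(-kt)$ over $J$ has modulus at most $\epsilon$. Integrating term by term shows that its modulus is also at most $\sum_d |b_d|/(\pi |k| d \delta) \leq D^2/|k|$. Hence, for almost every $\beta$,
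\[ |m(\beta)| \lesssim \epsilon + \sum_{1 \leq k \leq D^3} \frac{\epsilon}{k} + \sum_{k > D^3} \frac{D^2}{k^2} \lesssim \epsilon \log D. \qedhere \]
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Proposition \ref{key}]
Replacing $f(n)$ by $e(-\lambda_0 n) f(n)$, where $\lambda_0$ is the left endpoint of $I$, we may assume that $I = [0,\delta]$.

For $d \leq D$ and $\lambda \in I$, let $S_{d,\lambda}$ be the projection onto
\[ \big\{ \beta \in \TT : \{d\beta\} < d\lambda \big\} = \bigcup_{0 \leq a < d} \Big[ \frac ad, \frac ad + \lambda \Big). \]
The sawtooth satisfies
\[ \sigma(t-u) = \sigma(t) - u + 1_{\{t\} < u} \qquad \text{for } 0 \leq u < 1. \]
Taking $t = d\beta$ and $u = d\lambda$ gives
\begin{equation}\label{shift}
H_{d,\lambda} = H_{d,0} - d\lambda \cdot \mathrm{Id} + S_{d,\lambda}.
\end{equation}
In particular, by Lemma \ref{disc},
\begin{equation}\label{S}
\Big\| \sup_{\lambda \in I} |S_{d,\lambda} g| \Big\|_2 \lesssim \|g\|_2 \qquad \text{for all } d \leq D \text{ and } g \in \ell^2(\Z).
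\end{equation}

For $q \leq D$, let $f_q$ be the projection of $f$ onto the union of the arcs $[\frac aq, \frac aq + \delta)$ with $0 \leq a < q$ and $(a,q)=1$. Arcs belonging to distinct Farey fractions are disjoint, which has two consequences. First,
\begin{equation}\label{orth}
\sum_{q \leq D} \|f_q\|_2^2 \leq \|f\|_2^2.
\end{equation}
Second, $S_{q,\lambda} f_q$ is the projection of $f$ onto the union of the arcs $[\frac aq, \frac aq + \lambda)$ with $(a,q)=1$. Writing each $\frac ad$ in lowest terms, we therefore have
\[ S_{d,\lambda} f = \sum_{q \mid d} S_{q,\lambda} f_q. \]
Insert this into \eqref{shift}, multiply by $b_d$, and sum over $d$. The result is the exact formula
\begin{equation}\label{formula}
T_\lambda f = T_0 f - \lambda \Big( \sum_{d \leq D} d b_d \Big) f + \sum_{q \leq D} \gamma_q S_{q,\lambda} f_q, \qquad \gamma_q := \sum_{\substack{d \leq D \\ q \mid d}} b_d.
\end{equation}

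The first term on the right is controlled by Lemma \ref{sup}. The second is pointwise at most $\delta D |f| \leq \epsilon |f|$. For the third, \eqref{hyp} gives
\[ |\gamma_q| = \Big| \frac1q \sum_{a=0}^{q-1} P\Big(\frac aq\Big) \Big| \leq \epsilon \qquad \text{and} \qquad \sum_{q \leq D} |\gamma_q| \leq \sum_{q \leq D} \sum_{k \leq D} \frac{1}{qk} \lesssim \log^2 D, \]
so that $\sum_q |\gamma_q|^2 \lesssim \epsilon \log^2 D$. By \eqref{S}, Cauchy--Schwarz, and \eqref{orth},
\[ \Big\| \sup_{\lambda \in I} \Big| \sum_{q \leq D} \gamma_q S_{q,\lambda} f_q \Big| \Big\|_2 \lesssim \sum_{q \leq D} |\gamma_q| \, \|f_q\|_2 \lesssim \epsilon^{1/2} \log D \cdot \|f\|_2. \]
Since $\epsilon \leq \epsilon^{1/2}$, the proposition follows.
\end{proof}

\section{Reduction to Blocks of Divisors}

From now on $f$ is finitely supported. For $k \neq 0$, let $w(k)$ be the von Mangoldt function of $|k|$. Thus $w(k) = \log \ell$ if $|k| = \ell^j$ for a prime $\ell$ and some $j \geq 1$, and $w(k)=0$ otherwise. M\"obius inversion of $\log |k| = \sum_{d \mid k} w(d)$, where $d$ runs over positive divisors, gives the familiar identity
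\begin{equation}\label{mob}
w(k) = - \sum_{d \mid k} \mu(d) \log d.
\end{equation}
The divisor $d=1$ contributes nothing. We group the others dyadically, setting for $s \geq 1$
\[ T^s_\lambda := \sum_{d \leq 2^s} b^s_d H_{d,\lambda}, \qquad b^s_d := - \frac{\mu(d) \log d}{s d} \, 1_{2^{s-1} < d \leq 2^s}. \]
The factor $1/s$ ensures that
\begin{equation}\label{b}
|b^s_d| \leq \frac1d \qquad \text{and} \qquad \sum_d |b^s_d| \leq 1.
\end{equation}
By \eqref{mob},
\[ \sum_{k \neq 0} f(n-k) w(k) \frac{e(\lambda k)}{k} = 2\pi i \sum_{s \geq 1} s \, T^s_\lambda f(n), \]
where for each $n$ only finitely many terms are nonzero. The left side differs from the sum defining $\Ca_\Lambda f(n)$ only by the terms $k = \pm \ell^j$ with $j \geq 2$. Uniformly in $\lambda$, these are dominated by the convolution of $|f|$ with a kernel of total mass $2\sum_{\ell \in \PP} \sum_{j \geq 2} \ell^{-j} \log \ell < \infty$. Therefore
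\begin{equation}\label{red}
\|\Ca_\Lambda f\|_p \lesssim \|f\|_p + \sum_{s \geq 1} s \, \Big\| \sup_{\lambda \in \Lambda} |T^s_\lambda f| \Big\|_p.
\end{equation}

\section{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{disc} and \eqref{b} show at once that
\begin{equation}\label{lr}
\Big\| \sup_{\lambda \in \Lambda} |T^s_\lambda f| \Big\|_r \lesssim_r \|f\|_r \qquad \text{for } 1<r<\infty.
\end{equation}

For $r=2$ we can do better. On $[2^{s-1},2^s]$, the function $t \mapsto (\log t)/(st)$ has supremum and total variation $O(2^{-s})$. By Theorem \ref{Dav} and partial summation,
\[ \epsilon_s := \max \Big\{ 2^{-s}, \ \sup_\theta \Big| \sum_d b^s_d e(d\theta) \Big| \Big\} \lesssim_L s^{-2L} \]
for every $L>0$. In view of \eqref{b}, Proposition \ref{key} applies with $D = 2^s$ and $\epsilon = \epsilon_s$. Taking $j=s$ and $\delta = 4^{-s}$ in \eqref{pl}, we can cover $\Lambda$ by at most $4As^M$ intervals of length $D^{-2}$; this is our only use of pseudo-lacunarity. Summing over these intervals,
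\begin{equation}\label{l2}
\Big\| \sup_{\lambda \in \Lambda} |T^s_\lambda f| \Big\|_2 \lesssim_L s^{M+1-L} \|f\|_2.
\end{equation}

Given $1<p<\infty$, choose $1<r<\infty$ and $0<\tau\leq 1$ with $\frac1p = \frac\tau2 + \frac{1-\tau}{r}$. For any function $\lambda(\cdot) : \Z \to \Lambda$, the linear operator $f \mapsto (T^s_{\lambda(n)} f(n))_{n \in \Z}$ obeys the bounds \eqref{lr} and \eqref{l2}. Applying the Riesz--Thorin theorem and taking the supremum over $\lambda(\cdot)$, we obtain
\[ \Big\| \sup_{\lambda \in \Lambda} |T^s_\lambda f| \Big\|_p \lesssim_{p,L} s^{\tau(M+1-L)} \|f\|_p. \]
For $L = M+1+3/\tau$ the right side is $s^{-3} \|f\|_p$, and \eqref{red} yields the theorem.
\end{proof}

\begin{remark}\label{nec}
Conversely, Theorem \ref{Main} for a given $p$ implies Theorem \ref{CH} for that $p$. The set $\Lambda = \{ a2^{-j} : a,j \in \Z, \ j \geq 4, \ 0 \leq a \leq j^2 \}$ has $\Nc(2^{-j}) \lesssim j^3$, and so is pseudo-lacunary. Given $F \in C_c^\infty(\RR)$, put $N_j := 2^j/j$ and $f_j(n) := F(n/N_j)$. Fix $x \in \RR$ and $\xi \geq 0$. For large $j$, the number $\lambda_j := \lfloor j\xi \rfloor 2^{-j}$ lies in $\Lambda$, and $N_j \lambda_j \to \xi$. Pairing $k$ with $-k$ and using the prime number theorem, we find that
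\[ \sum_{k \in \pm\PP} f_j(\lfloor N_j x \rfloor - k) \log|k| \frac{e(\lambda_j k)}{k} \longrightarrow \operatorname{p.v.} \int_{\RR} F(x-t) \frac{e(\xi t)}{t} \, dt. \]
Theorem \ref{Main} and Fatou's lemma now bound the supremum over $\xi \geq 0$ of the right side in $L^p(\RR)$. Complex conjugation handles $\xi \leq 0$.
\end{remark}

\end{document}
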